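\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{Van Lint--MacWilliams' conjecture below the square-root bound: large cliques in Paley graphs lie on lines and circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Blokhuis, conjectured by van Lint and MacWilliams, every clique of size $q$ in the Paley graph on $\F_{q^2}$ is a line. We prove an inverse theorem for much smaller cliques. Let $q=p^e$. If $A,B\subseteq \F_{q^2}$ each have at least $Cq\big(\frac{p+1}{2p}\big)^{e/12}$ elements and $A-B$ consists of squares, then a single line or circle contains all but $O(\log q)$ points of $A\cup B$. In fixed characteristic, this covers all cliques of size at least $q^{1-\delta}$. We describe all maximal cliques in this range, and confirm a conjecture of Martin and Yip on their sizes for Paley graphs with $e\to\infty$. We also prove the conjectured classification of the second largest maximal cliques into two orbits, for all but finitely many non-prime $q$.
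\end{abstract}

\maketitle

\section{Introduction}
In this paper $p$ is an odd prime, $q=p^e$, and $S$ is the set of nonzero squares in $\F_{q^2}$. The \emph{Paley graph} $X_q=\Cay(\F_{q^2};S)$ joins two elements when their difference lies in $S$. Thus $A$ is a clique exactly when $A-A\subseteq S\cup\{0\}$, and it is \emph{maximal} if no larger clique contains it. We write $\bar z=z^q$ and regard $\F_{q^2}$ as an affine plane over $\F_q$. A \emph{line} is a set $u\F_q+v$ with $u\neq0$. A \emph{circle} with center $c$ is a set $\{z:(z-c)(\bar z-\bar c)=\rho\}$ with $\rho\in\F_q^*$.

The square-root bound says that cliques in $X_q$ have at most $q$ vertices. Van Lint and MacWilliams \cite{vLM78} conjectured that only lines attain this bound, and Blokhuis \cite{Blo84} proved it. Sziklai \cite{Szi99} extended the result to generalized Paley graphs, and showed that it persists for cliques of size $q-c\sqrt q$ with a suitable $c>0$. Asgarli and Yip \cite{AY22} and Yip \cite{Y25} extended it to wider families of Cayley graphs. The last two papers rest on the theory of directions determined by $q$ points, so they say nothing about cliques of size $q/2$, say.

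There are many smaller maximal cliques. If $W\subseteq\F_{q^2}\setminus\F_q$ is a clique, then so is
$$
\Omega_W=W\cup\{z\in\F_q: z-w\in S \text{ for all } w\in W\}.
$$
Cliques of this shape give maximal cliques of size $(2^{-k}+o(1))q$ for every fixed $k\geq0$. This is implicit in the work of Hirschfeld and Sz\H{o}nyi \cite{HS91}; see Martin and Yip \cite{MY}, who conjectured that no other positive proportions occur \cite[Conjecture 6.4]{MY}. Further examples come from inversion. As in \cite{Y25}, for $0\in A$ we put $A^{-1}=\{a^{-1}:a\in A\setminus\{0\}\}\cup\{0\}$. Since $a^{-1}-b^{-1}=(b-a)/(ab)$, inversion is an inclusion-preserving involution on the cliques containing $0$. It turns lines not containing $0$ into circles.

Our main result shows that lines and circles account for all large cliques, and more generally for all large complete bipartite subgraphs. Put
$$
\theta=\Big(\frac{p+1}{2p}\Big)^{e/12}\leq \Big(\frac23\Big)^{e/12}.
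$$

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $A,B\subseteq\F_{q^2}$ satisfy $A-B\subseteq S\cup\{0\}$ and $N:=\min\{|A|,|B|\}\geq C\theta q$. Then there is a line or a circle $\Gamma$ such that each of $A$ and $B$ has at most $2\log_2(q/N)+3$ points outside $\Gamma$.
\end{thm}

For fixed $p$ the hypothesis reads $N\geq Cq^{1-\delta}$, where $\delta=\frac1{12}\log_p\frac{2p}{p+1}>0$. So the theorem applies a fixed power below the square root of the size of the field. The cliques $\Omega_W$ show that the logarithmic term is needed. Taking $A=B$, we can describe all maximal cliques in this range.

\begin{thm}\label{thm:maximal}
Let $A$ be a maximal clique in $X_q$ with $|A|\geq C\theta q$. Then either $A$, or $(A-a)^{-1}$ for some $a\in A$, has the form $u\Omega_W+v$ with $u\in S$ and $v\in\F_{q^2}$. If $W$ meets exactly $k$ of the pairs $\{w,\bar w\}$, then $2^k\leq 2q/|A|$ and
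$$
|A|=\frac{q}{2^k}+O(k\sqrt q).
$$
\end{thm}

Since $\theta\to0$ as $e\to\infty$, uniformly in $p$, we obtain at once the following case of the conjecture of Martin and Yip.

\begin{cor}
Let $q=p^e$ run through any sequence of odd prime powers with $e\to\infty$, for instance the powers of a fixed prime. Then the positive limit points of $|A|/q$, where $A$ ranges over the maximal cliques of $X_q$, are exactly $1,\frac12,\frac14,\frac18,\ldots$.
\end{cor}

The case $k=1$ has received the most attention. Fix $\alpha\neq0$ with $\bar\alpha=-\alpha$, and let $Q$ be the subgroup of $\F_{q^2}^*$ of order $\frac{q+1}2$. Put
$$
(\Omega_1,\Omega_2)=\begin{cases}(\Omega_{\{\alpha\}},\ \alpha Q)&\text{if } q\equiv1\pmod4,\\
(\Omega_{\{\alpha,-\alpha\}},\ \alpha Q\cup\{0\})&\text{if } q\equiv3\pmod4.\end{cases}
$$
These are maximal cliques, of size $\frac{q+1}2$ in the first case and $\frac{q+3}2$ in the second. The clique $\Omega_1$ is due to Baker, Ebert, Hemmeter, and Woldar \cite{BEHW}, and $\Omega_2$ to Goryainov, Kabanov, Shalaginov, and Valyuzhenich \cite{GKSV}. Goryainov, Masley, and Shalaginov \cite{GMS} related the two by a linear fractional map and asked for all maximal cliques of this size. It is conjectured that, for $q\geq25$, these two cliques and their images are exactly the second largest maximal cliques. This has been checked for $q\leq109$; see \cite[Section 1]{BGSY}.

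\begin{thm}\label{thm:orbits}
The following holds for all but finitely many $q=p^e$ with $e\geq2$. Every maximal clique in $X_q$ of size at least $\frac{q+1}2$ is a line, or has the form $u\Omega_1+v$ or $u\Omega_2+v$ with $u\in S$ and $v\in\F_{q^2}$. In particular, the second largest maximal cliques form exactly two orbits under the automorphism group of $X_q$.
\end{thm}

Theorem~\ref{thm:main} has content only when $e$ exceeds an absolute constant, so Theorem~\ref{thm:orbits} needs a second argument in large characteristic. None of our results applies when $q$ is prime.

Our starting point is the auxiliary polynomial of Hanson and Petridis \cite{HP}, adapted to prime powers by Yip \cite{Y22}. By Lucas' theorem, the polynomial $(X-Y)^{(q+1)/2}$ has few monomials. Sparsity of this kind underlies the $p$-rank computation of Brouwer and van Eijl \cite{BvE}, and digit expansions were recently used to bound cliques in generalized Paley graphs in \cite{BCCGX}. The new step is Proposition~\ref{prop:hilbert}. There we use the auxiliary polynomial for two different Frobenius twists and multiply the resulting sparse spaces. This shows that polynomials in $a$ and $\bar a$ define unexpectedly few functions on $A$, so many points of $A$ lie on a curve of low degree. Weil's bound then identifies the curve.

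\medskip

\textbf{Notations.} We put $m=\frac{q+1}2$ and $r=\frac{p+1}2$. We write $K$ for the algebraic closure of $\F_q$ and $\eta$ for the quadratic character of $\F_q$. For $z\in\F_{q^2}^*$, the three conditions $z\in S$, $\eta(z\bar z)=1$, and $z^m=\bar z^m$ are equivalent. All constants implied by $O$, $\ll$, and $\gg$ are absolute.

\section{Polynomial functions on a point set in an affine plane}\label{sec:poly}
For subspaces $U,V$ of a commutative $K$-algebra, let $UV$ be the span of all products. For an element $\phi$ of the algebra, let
$$
P_n(\phi)=\operatorname{span}\{1,\phi,\ldots,\phi^n\},\qquad
V_n(\phi)=\operatorname{span}\Big\{\phi^j:\binom nj\not\equiv0\pmod p\Big\}.
$$
Equivalently, $V_n(\phi)$ is spanned by the elements $(\lambda-\phi)^n$ with $\lambda\in K$. By Lucas' theorem, $\binom nj\not\equiv0\pmod p$ exactly when each base-$p$ digit of $j$ is at most the corresponding digit of $n$; we then write $j\preceq n$. Hence, if $D=p^i$ with $i\geq1$, then
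\begin{equation}\label{eq:lucas}
V_{n+Dn'}(\phi)=V_n(\phi)V_{n'}(\phi^D)\qquad(0\leq n<D).
\end{equation}
All $i$ digits of $s=\frac{D-1}2$ equal $r-1$, so
\begin{equation}\label{eq:half}
V_s(\phi)\subseteq V_{s+1}(\phi),\qquad V_s(\phi)V_s(\phi)=P_{D-1}(\phi),\qquad \dim V_{s+1}(\phi)\leq 2r^i.
\end{equation}

Given $A\subseteq\F_{q^2}$, we work in the algebra $K^A$ of functions on $A$. Define $x,y\in K^A$ by $x(a)=a$ and $y(a)=\bar a$. Note that $x^q=y$ and $y^q=x$.

\begin{lem}\label{lem:stepanov}
Let $A-B\subseteq S\cup\{0\}$. Let $J\geq0$ be an integer such that
\begin{equation}\label{eq:J}
(J+1)|B|\geq m+J\qquad\text{and}\qquad\binom{m+J}{J}\not\equiv0\pmod p.
\end{equation}
If $\phi=x^{p^i}$ for some $i\geq0$, then $V_m(\phi)\subseteq V_m(\phi^q)P_J(\phi)$ in $K^A$.
\end{lem}
\begin{proof}
Let $(c_a)_{a\in A}$ be orthogonal to $V_m(\phi^q)P_J(\phi)$ under the standard bilinear form. It suffices to show that it is orthogonal to $V_m(\phi)$. Put
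$$
F(T)=\sum_{a\in A}c_a\big(T-\phi(a)\big)^{m+J}.
$$
Since $\sum_a c_a=0$, we have $\deg F<m+J$. Let $b\in B$ and $\beta=b^{p^i}$. Each $z=\beta-\phi(a)$ is a square or zero, so $z^m=z^{qm}$. Therefore, for $0\leq j\leq J$, the $j$-th Hasse derivative of $F$ at $\beta$ equals
$$
\binom{m+J}{j}\sum_{a\in A}c_a\big(\beta^q-\phi(a)^q\big)^m\big(\beta-\phi(a)\big)^{J-j}=0.
$$
So $F$ has $|B|$ distinct roots of multiplicity at least $J+1$, and hence $F=0$. Taking the $J$-th Hasse derivative gives $\sum_a c_a(T-\phi(a))^m=0$, as required.
\end{proof}

For a finite set $Z\subseteq K^2$, let $h_Z(n)$ be the dimension of the space of functions on $Z$ given by polynomials of total degree at most $n$. The following estimate is the heart of the paper.

\begin{prop}\label{prop:hilbert}
Let $A,B,J$ be as in Lemma~\ref{lem:stepanov}, and let $Z=\{(a,\bar a):a\in A\}$. If $1\leq k<e$ and $D=p^{e-k}$, then
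$$
h_Z(D-1)\leq 2(J+2)^2\Big(\frac rp\Big)^kq.
$$
\end{prop}
\begin{proof}
Put $E=p^k$, $s=\frac{D-1}2$, and $t=\frac{E-1}2$. Since $DE=q$, we have
$$
m=(s+1)+Dt=(t+1)+Es.
$$
We apply Lemma~\ref{lem:stepanov} with $\phi=x$ and with $\phi=y^D$. In view of \eqref{eq:lucas} and \eqref{eq:half}, this gives
\begin{align*}
V_s(x)&\subseteq V_m(x)\subseteq V_m(y)P_J(x)=V_{s+1}(y)\,V_t(y^D)\,P_J(x),\\
V_t(y^D)V_s(x)&\subseteq V_m(y^D)\subseteq V_m(x^D)P_J(y^D)=V_{t+1}(x^D)\,V_s(y)\,P_J(y^D).
\end{align*}
Multiply the first inclusion by $V_s(x)$ and then use the second. We get
$$
P_{D-1}(x)=V_s(x)V_s(x)\subseteq P_J(x)\,V_{t+1}(x^D)\,V_{s+1}(y)\,V_s(y)\,P_J(y^D).
$$
The product of the last three factors lies in $P_{(J+1)D}(y)$. Consequently,
$$
P_{D-1}(x)P_{D-1}(y)\subseteq P_J(x)\,V_{t+1}(x^D)\,P_{(J+2)D-1}(y).
$$
The right-hand side has dimension at most $(J+1)\cdot2r^k\cdot(J+2)D$, and $D=q/p^k$.
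\end{proof}

It is well known that slow growth of $h_Z$ forces many points onto a curve; see Davis \cite{Dav}. We prove the quantitative form that we need.

\begin{lem}\label{lem:curve}
Let $Z\subseteq K^2$ be finite. Suppose that $1\leq h_Z(n)\leq H\leq n^2/100$ and $|Z|>11H$. Then some irreducible curve of degree $\Delta\leq4H/n$ contains at least $\Delta n/3$ points of $Z$.
\end{lem}
\begin{proof}
Note that $n\geq10$. Put $n_0=\lceil\sqrt{2H}\rceil$ and $n_1=\lfloor n/2\rfloor$, so that $n_0\leq3\sqrt H\leq n_1$. Since $\binom{n_0+2}2>H\geq h_Z(n_0)$, a nonzero polynomial of degree at most $n_0$ vanishes on $Z$. Let $G_1,G_2,\ldots$ be its distinct irreducible factors, of degrees $\Delta_1,\Delta_2,\ldots$. Let $Z_i$ be the set of points of $Z$ at which $G_i$ vanishes but $G_1\cdots G_{i-1}$ does not. A polynomial $G_1\cdots G_{i-1}F$ with $\deg F\leq n_1$ has degree at most $n$ and vanishes on $Z_1\cup\cdots\cup Z_{i-1}$. It follows that
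$$
\sum_i h_{Z_i}(n_1)\leq h_Z(n)\leq H.
$$
For nonempty $Z_i$, let $\nu_i$ be the largest integer with $\nu_i\leq n_1$ and $\nu_i\Delta_i<|Z_i|$. By B\'ezout's theorem, a polynomial of degree at most $\nu_i$ vanishing on $Z_i$ is divisible by $G_i$. So if $\nu_i\geq\Delta_i$, then
\begin{equation}\label{eq:bezout}
h_{Z_i}(n_1)\geq\binom{\nu_i+2}2-\binom{\nu_i-\Delta_i+2}2\geq\frac{\Delta_i(\nu_i+1)}2.
\end{equation}
If $\nu_i<n_1$, then $|Z_i|\leq\Delta_i(\nu_i+1)\leq\Delta_i^2+2h_{Z_i}(n_1)$. If this held for every $i$, we would have $|Z|\leq n_0^2+2H\leq11H$. Hence $\nu_i=n_1$ for some $i$. For this $i$ we have $|Z_i|>\Delta_in_1\geq\Delta_in/3$, and \eqref{eq:bezout} gives $H\geq\Delta_in/4$.
\end{proof}

\section{Proof of main results}

\subsection{A criterion for lines and circles}
We use Weil's bound in the following form. Let $\mathcal X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Let $f\in\F_q(\mathcal X)$ not be a square in $K(\mathcal X)$. Then $|\mathcal X(\F_q)|=q+1+O(g\sqrt q)$ and
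\begin{equation}\label{eq:weil}
\sum_{P\in\mathcal X(\F_q),\ f(P)\neq\infty}\eta(f(P))\ll(g+\deg f)\sqrt q.
\end{equation}
This follows from the Hasse--Weil theorem \cite[Theorem 5.2.3]{Sti}, applied to $\mathcal X$ and to its double cover defined by $\sqrt f$.

We give the plane with coordinates $X,Y$ the $\F_q$-structure in which $\frac{X+Y}2$ and $\frac{X-Y}{2\alpha}$ are defined over $\F_q$. Its rational points are then the points $(z,\bar z)$ with $z\in\F_{q^2}$. For $w\in\F_{q^2}$, the polynomial
$$
f_w=(X-w)(Y-\bar w)
$$
is defined over $\F_q$, and $\eta(f_w(z,\bar z))=1$ exactly when $z-w\in S$.

Each line or circle $\Gamma$ has a reflection $w\mapsto w^*$. For the line $u\F_q+v$ it is $w^*=v+(u/\bar u)(\bar w-\bar v)$. For the circle $(z-c)(\bar z-\bar c)=\rho$ it is $w^*=c+\rho/(\bar w-\bar c)$. The points outside $\Gamma$, other than the center of a circle, split into pairs $\{w,w^*\}$, which we call \emph{$\Gamma$-pairs}. For $\Gamma=\F_q$ the next lemma is contained in \cite{MY}.

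\begin{lem}\label{lem:count}
Let $\Gamma$ be a line or a circle, and let $w_1,\ldots,w_k$ belong to $k\geq1$ distinct $\Gamma$-pairs. The number of $z\in\Gamma$ with $z-w_i\in S$ for all $i$ is $q/2^k+O(k\sqrt q)$.
\end{lem}
\begin{proof}
The set $\Gamma$ consists of the affine rational points of a smooth curve of genus $0$, on which $X$ is a coordinate over $K$. On this curve $f_{w_i}$ has exactly two zeros, at $X=w_i$ and $X=w_i^*$. They are simple, and $f_{w_j}$ is finite and nonzero there for $j\neq i$. So no nonempty product of distinct $f_{w_i}$ is a square. Now expand $2^{-k}\sum_{z\in\Gamma}\prod_i\big(1+\eta(f_{w_i}(z,\bar z))\big)$ and apply \eqref{eq:weil}.
\end{proof}

\begin{prop}\label{prop:criterion}
There is an absolute constant $C_1$ with the following property. Let $A-B\subseteq S\cup\{0\}$. Suppose that the points $(a,\bar a)$, $a\in A$, lie on an irreducible curve $G=0$ over $K$ of degree $\Delta\leq q^{1/4}$. If $|A|\geq C_1\Delta^2\sqrt q$ and $|B|\geq C_1\sqrt q$, then $A$ is contained in a line or a circle.
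\end{prop}
\begin{proof}
The curve has more than $\Delta^2$ rational points. By B\'ezout's theorem it coincides with its Frobenius conjugate, so it is defined over $\F_q$. After scaling $G$, we may therefore assume that its coefficients lie in $\F_{q^2}$ and that $\bar G(Y,X)=G(X,Y)$. In particular, $G$ has the same degree $\delta\geq1$ in each variable. Also $\partial G/\partial Y\neq0$, since otherwise both partial derivatives would vanish and $G$ would be a $p$-th power.

If $\delta=1$, then $G=\lambda XY+\mu X+\bar\mu Y+\nu$ with $\lambda,\nu\in\F_q$. As $G$ is irreducible, it defines a line or a circle, and we are done.

Suppose that $\delta\geq2$. Let $B'$ be the set of $w\in B$ for which $G(w,Y)$ has $\delta$ distinct roots. The resultant of $G$ and $\partial G/\partial Y$ with respect to $Y$ is nonzero, so $|B'|\geq|B|-2\Delta^2\geq|B|/2$. For $w\in B'$, choose a root $y_w\neq\bar w$ of $G(w,Y)$. The curve is smooth at $(w,y_w)$, and $f_w$ has a simple zero there. The function $f_{w'}$ is nonzero at this point unless $w'=w$ or $\bar w'=y_w$. Thus, for each $w\in B'$, the product $f_wf_{w'}$ is a nonsquare in the function field over $K$ for all but at most two $w'\in B'$.

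Let $\mathcal X$ be the smooth projective model of the curve. Its genus is at most $\Delta^2$, so it has $O(q)$ rational points. At most $\Delta^2$ of the points $(a,\bar a)$, $a\in A$, are singular, and at each of the others $\sum_{w\in B'}\eta(f_w)\geq|B'|-1$. Summing over the $P\in\mathcal X(\F_q)$ at which $X$ and $Y$ are finite, we obtain from \eqref{eq:weil} that
$$
(|A|-\Delta^2)(|B'|-1)^2\leq\sum_P\Big(\sum_{w\in B'}\eta(f_w(P))\Big)^2\ll|B'|q+|B'|^2\Delta^2\sqrt q.
$$
Hence $|A|\ll\Delta^2\sqrt q$, which is a contradiction if $C_1$ is large.
\end{proof}

A line or circle that contains many points of $A$ must contain nearly all points of both sets.

\begin{lem}\label{lem:cleanup}
Let $q$ be sufficiently large, let $A-B\subseteq S\cup\{0\}$, and suppose that $N=\min\{|A|,|B|\}$ satisfies $q^{3/4}\leq N\leq2q$. If a line or circle $\Gamma$ contains at least $q^{2/3}$ points of $A$, then each of $A$ and $B$ meets at most $\log_2(2q/N)$ of the $\Gamma$-pairs. In particular, each has at most $2\log_2(q/N)+3$ points outside $\Gamma$.
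\end{lem}
\begin{proof}
If $B$ met $\lceil\log_2q\rceil$ of the $\Gamma$-pairs, Lemma~\ref{lem:count} would give $|A\cap\Gamma|\ll\sqrt q\log q$. So $|B\setminus\Gamma|\ll\log q$. Then $|B\cap\Gamma|\geq q^{2/3}$, and the same argument gives $|A\setminus\Gamma|\ll\log q$. If one of the two sets meets exactly $k\geq1$ pairs, then Lemma~\ref{lem:count} bounds the intersection of the other with $\Gamma$:
$$
N-O(\log q)\leq q/2^k+O(\sqrt q\log q).
$$
Thus $2^k\leq2q/N$. Finally, at most one point outside $\Gamma$ belongs to no pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\chi$ be the quadratic character of $\F_{q^2}$. Apply the standard bound $|\sum_{a,b}\chi(a-b)|\leq q\sqrt{|A||B|}$ to subsets of $A$ and $B$ of size $N$. This gives $N^2-N\leq qN$, so $N\leq q+1$ and $C\theta\leq2$. Since $\theta\geq2^{-e/12}\geq q^{-1/12}$, we have $N\geq q^{11/12}$, and by taking $C$ large we may assume that $e$ is large.

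We first choose $J$. The base-$p$ digits of $m$, starting from the lowest, are $r,r-1,\ldots,r-1$. Hence $\binom{m+J}J\not\equiv0\pmod p$ whenever $0\leq J\leq r-2$, or $J=cp^i$ with $1\leq c\leq r-1$ and $1\leq i<e$. In this list the values of $J+1$ start at $1$, and consecutive values have ratio at most $4$. So we can choose $J$ in the list with $q/N\leq J+1\leq8q/N$. Then \eqref{eq:J} holds.

Take $k=\lfloor e/4\rfloor$ and $n=p^{e-k}-1\gg q^{3/4}$. Note that $(r/p)^k\leq2\theta^3$. By Proposition~\ref{prop:hilbert}, the set $Z=\{(a,\bar a):a\in A\}$ satisfies $h_Z(n)\leq H$, where
$$
H=2(J+2)^2\Big(\frac rp\Big)^kq\ll\Big(\frac qN\Big)^2\theta^3q=\Big(\frac{\theta q}N\Big)^3N\leq\frac N{C^3}.
$$
For large $C$, Lemma~\ref{lem:curve} applies. It gives an irreducible curve of degree $\Delta\ll q^{1/4}/C^3$ and a set $A'\subseteq A$ whose points $(a,\bar a)$ lie on this curve, with
$$
|A'|\geq\frac{\Delta n}3\gg\Delta q^{3/4}\gg C^3\Delta^2\sqrt q.
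$$
By Proposition~\ref{prop:criterion} applied to $A'$ and $B$, the set $A'$ lies on a line or a circle. Since $|A'|\gg q^{3/4}$, Lemma~\ref{lem:cleanup} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:maximal}}
As noted above, the hypothesis forces $q$ to be large and $|A|\geq q^{11/12}$. So Theorem~\ref{thm:maximal} follows from Theorem~\ref{thm:main} and the first part of the next proposition.

\begin{prop}\label{prop:classify}
Let $q$ be sufficiently large. Let $A$ be a maximal clique with $|A|\geq q^{3/4}$, having at least $q^{2/3}$ points on a line or circle $\Gamma$.
\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:maximal} holds for $A$.
\item If $|A|\geq m$, then $A$ is a line or has the form $u\Omega_1+v$ or $u\Omega_2+v$ with $u\in S$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cleanup}, $|A\setminus\Gamma|\ll\log q$. We consider two cases.

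\emph{Case 1: $\Gamma$ is a line.} Since $\Gamma$ contains an edge, an automorphism $z\mapsto uz+v$ with $u\in S$ takes it to $\F_q$, and we may assume that $\Gamma=\F_q$. Put $W=A\setminus\F_q$. Then $A$ is contained in the clique $\Omega_W$, so $A=\Omega_W$. For $z\in\F_q$, we have $z-w\in S$ if and only if $z-\bar w\in S$. Part (1) now follows from Lemmas~\ref{lem:count} and~\ref{lem:cleanup}.

If $|A|\geq m$, the formula for $|A|$ forces $k\leq1$. If $k=0$, then $A=\F_q$. If $k=1$, then after an affine map with coefficients in $\F_q$ we have $\alpha\in W\subseteq\{\alpha,-\alpha\}$. Since $2\alpha\in S$ exactly when $q\equiv3\pmod4$, maximality gives $A=\Omega_1$.

\emph{Case 2: $\Gamma$ is a circle.} Translate so that $0\in A\cap\Gamma$. If $c$ is the center, then $\Gamma$ has equation $z\bar z=\bar cz+c\bar z$. Inversion therefore takes $\Gamma\setminus\{0\}$ onto the line $L=\{z:cz+\bar c\bar z=1\}$. The set $A^{-1}$ is a maximal clique of size $|A|$ with $O(\log q)$ points outside $L$. Part (1) follows by applying Case 1 to $A^{-1}$.

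Suppose that $|A|\geq m$. By Case 1, $A^{-1}$ meets at most one $L$-pair. It contains $0$, which lies in the $L$-pair $\{0,1/c\}$. Hence $A^{-1}\subseteq L\cup\{0,1/c\}$, that is, $A\subseteq\Gamma\cup\{c\}$.

Translate again, so that $\Gamma=\{z:z\bar z=\rho\}$. For distinct $z,z'\in\Gamma$ we have $\bar z-\bar z'=-\rho(z-z')/(zz')$. So $z$ and $z'$ are adjacent exactly when $z^mz'^m=(-\rho)^m$. As $z^{2m}=\rho$, the function $z^m$ takes two values on $\Gamma$, and it takes the same value at two points of $A$. It follows that $(-\rho)^m=\rho$, and that two points of $\Gamma$ are adjacent exactly when their $m$-th powers agree. Thus $A\cap\Gamma$ is contained in a coset $z_0Q\subseteq\Gamma$, which is a clique.

The equation $(-\rho)^m=\rho$ says that $\eta(-\rho)=-1=\eta(\alpha^2)$. So $u=z_0/\alpha$ has square norm and lies in $S$. Finally, $Q\subseteq S$, so $0$ is adjacent to all points of $u\alpha Q$ if $q\equiv3\pmod4$, and to none otherwise. By maximality, $A=u\Omega_2$.
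\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}
It remains to find the line or circle when $p$ is large and $e$ is small. We will use the following observation twice. Let $U$ be a finite-dimensional subspace of a commutative $K$-algebra and let $\phi$ be an element. Multiplication by $\phi$ maps $UP_i(\phi)/UP_{i-1}(\phi)$ onto $UP_{i+1}(\phi)/UP_i(\phi)$. Hence $\dim UP_i(\phi)$ is a concave function of $i$.

\begin{prop}\label{prop:largep}
There is an absolute constant $p_0$ such that, if $p\geq p_0$ and $e\geq2$, then every clique $A$ in $X_q$ with $|A|\geq m$ has at least $q/3$ points on some line or circle.
\end{prop}
\begin{proof}
Put $E=p^{e-1}$, $t=\frac{E-1}2$, and $\xi=r^{e-1}$. Then $m=r+pt$, and there are $\xi$ integers $j\preceq t$. For $I,J\geq0$, the space
$$
M(I,J)=P_I(X)\,V_t(Y)\,P_J(Y^E)\subseteq K[X,Y]
$$
has dimension $(I+1)(J+1)\xi$. In this proof we evaluate polynomials at the points $(a,a^p)$, so that $X,Y,Y^E$ become the functions $x,x^p,y$. Let $d(I,J)$ be the dimension of the image of $M(I,J)$ in $K^A$.

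\begin{claim}\label{claim:upper}
If $0\leq I\leq r$ and $J\geq 0$, then
$$
d(I,J)\leq\Big(I+J+1+\frac{(r-I)(J+2)}{r-2}\Big)\xi.
$$
\end{claim}
\begin{poc}
Lemma~\ref{lem:stepanov}, with $B=A$ and with its parameter equal to $0$, gives $V_m(x)\subseteq V_m(y)$. By \eqref{eq:lucas}, the image of $M(r,J)$ is therefore contained in $P_{r+J}(y)V_t(y^p)$. So $d(r,J)\leq(r+J+1)\xi$.

The monomials $x^{i+pj}$ with $0\leq i<p$, $j\preceq t$, and $j\neq t$ have distinct degrees less than $|A|$, so they are linearly independent. Thus $d(p-1,J)\geq p(\xi-1)\geq(p-2)\xi$. Since $p-1-r=r-2$, concavity gives, for $0\leq i<r$,
$$
d(i+1,J)-d(i,J)\geq\frac{d(p-1,J)-d(r,J)}{r-2}\geq\Big(1-\frac{J+2}{r-2}\Big)\xi.
$$
The claim follows by summing over $I\leq i<r$.
\end{poc}

In particular, $d(4,1)<10\xi=\dim M(4,1)$. So there is a nonzero polynomial $G$, with $\deg_XG\leq4$ and $\deg_YG\leq\frac32E$, that vanishes at $(a,a^p)$ for all $a\in A$. Its irreducible factors in one variable account for $O(E)$ points of $A$. At most four distinct irreducible factors $G_i$ involve both variables; let $A_i$ be the set of $a\in A$ with $G_i(a,a^p)=0$.

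By the pigeonhole principle, there is $\kappa\in\{10^{-4},10^{-8},\ldots,10^{-20}\}$ such that no $|A_i|$ lies strictly between $\kappa q/100$ and $100\kappa q$. Let $\Psi$ be the product of those $G_i$ with $|A_i|\geq100\kappa q$, and let $A'$ be the union of the corresponding sets $A_i$. For large $p$,
\begin{equation}\label{eq:A'}
|A'|\geq\Big(\frac12-\frac\kappa{20}\Big)q.
\end{equation}
The ring $R=K[X,Y]/(\Psi)$ embeds in $R'=K(Y)[X]/(\Psi)$. Let $\ell(I)$ be the dimension of the $K(Y^E)$-span of the image of $M(I,0)$ in $R'$.

\begin{claim}\label{claim:rank}
Let $1\leq I,J\leq r$, and suppose that
\begin{equation}\label{eq:lift}
\tfrac32IE+(J+1)E\deg_XG_i<|A_i|\qquad\text{for each factor $G_i$ of $\Psi$}.
\end{equation}
Then
$$
\frac{\ell(I)}\xi\leq2-\frac Ir+\frac{\kappa I}{9J}+O\Big(\frac1J\Big).
$$
\end{claim}
\begin{poc}
Let $d'(I,J)$ be the dimension of the image of $M(I,J)$ in $R$. By \eqref{eq:lift} and B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$, an element of $M(I,J)$ that vanishes on $A'$ is divisible by $\Psi$. Hence $d'(I,J)\leq d(I,J)$, and Claim~\ref{claim:upper} gives
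$$
d'(I,J)\leq\big(I+2J-IJ/r+O(1)\big)\xi.
$$

For a lower bound, consider the monomials $x^{i+pj}$ with $0\leq i\leq I$ and $j\preceq t$, where the digit of $j$ at $p^{e-2}$ is at most $(\frac12-\frac\kappa{20})p-1$. By \eqref{eq:A'} their degrees are less than $|A'|$, so they are independent on $A'$. For large $p$ this gives $d'(I,0)\geq(1-\kappa/9)I\xi$.

The function $j\mapsto d'(I,j)$ is concave, and it is at least $(j+1)\ell(I)$ for every $j\geq0$. So all its increments are at least $\ell(I)$, and
$$
d'(I,J)\geq(1-\kappa/9)I\xi+J\ell(I).
$$
Comparing the two bounds proves the claim.
\end{poc}

First take $I=J=\lfloor\kappa p\rfloor$. Then \eqref{eq:lift} holds, and Claim~\ref{claim:rank} gives $\ell(I)/\xi\leq2-2\kappa+\kappa/9+o(1)<2$ as $p\to\infty$. If $\deg_X\Psi\geq2$, then the $2\xi$ elements $X^iY^j$ with $i\leq1$ and $j\preceq t$ are independent over $K(Y^E)$ in $R'$, a contradiction. Therefore $\deg_X\Psi=1$. So $\Psi$ is irreducible, $R'=K(Y)$, and $X=\psi(Y)$ in $R'$ for a nonconstant rational function $\psi$ of degree at most $\frac32E$.

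Next take $I=\lfloor0.3p\rfloor$ and $J=\lfloor0.01p\rfloor$. The left-hand side of \eqref{eq:lift} is now at most $0.46q+E<|A'|$. So Claim~\ref{claim:rank} gives $\ell(I)<1.5\,\xi$ for large $p$.

We show that $\psi\in K(Y^E)$. Otherwise $\psi(Y)=\psi_1(Y^{p^i})$ with $\psi_1'\neq0$ and $p^i<E$. The homomorphism
$$
K(Y)\longrightarrow K(Y)[\tau]/(\tau^E),\qquad f(Y)\longmapsto f(Y+\tau),
$$
is $K(Y^E)$-linear. So the $K(Y)$-span of the image of $P_I(\psi)V_t(Y)$ has dimension at most $\ell(I)$. The image of $V_t(Y)$ has the same $K(Y)$-span as the powers $\tau^j$ with $j\preceq t$. Hence the former span contains the elements
$$
\big(\psi(Y+\tau)-\psi(Y)\big)^l\tau^j\qquad(0\leq l\leq I,\ j\preceq t).
$$
Since $r-1+I<p$, we have $j+lp^i<E$, and such an element has order exactly $j+lp^i$ in $\tau$. These orders take $(r+I)r^{e-2}$ distinct values. Thus $\ell(I)\geq(1+I/r)\xi=(1.6+o(1))\xi$, a contradiction.

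So $\psi=\gamma(Y^E)$ for a rational function $\gamma$, which must have degree $1$. Hence the points $(a,\bar a)$, $a\in A'$, lie on an irreducible curve of degree at most $2$. By Proposition~\ref{prop:criterion}, applied to $A'$ and $A$, the set $A'$ lies on a line or a circle. By \eqref{eq:A'}, $|A'|\geq q/3$.
\end{proof}

We can now prove Theorem~\ref{thm:orbits}. Choose $e_0$ such that $C(2/3)^{e_0/12}\leq\frac12$. All but finitely many $q=p^e$ with $e\geq2$ satisfy $e\geq e_0$ or $p\geq p_0$. Let $q$ be large and of this kind, and let $A$ be a maximal clique with $|A|\geq m$. By Theorem~\ref{thm:main} or Proposition~\ref{prop:largep}, some line or circle contains at least $q/3$ points of $A$. Proposition~\ref{prop:classify}(2) then gives the stated list.

Finally, by a theorem of Carlitz \cite{Car}, every automorphism of $X_q$ has the form $z\mapsto uz^{p^i}+v$, so it maps lines to lines. The clique $\Omega_1$ has $\frac{q-1}2$ collinear points, while $\Omega_2$ has no four collinear points. So they lie in different orbits. \qed

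\end{document}
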